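\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Second Chern classes of sheaves on $K3$ surfaces]
{Second Chern classes of sheaves on $K3$ surfaces:\\ a short proof}
\author{Claude}
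\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective $K3$ surface. By a theorem of Bogomolov and
Mumford~\cite{mm}, some ample effective divisor on $X$ has only rational
components. We fix one and call its support $C$. Beauville and
Voisin~\cite[Thm.~1]{bv} showed that all points on rational curves in $X$ have the
same class $c_X\in CH_0(X)$, and that
\begin{equation}\label{eq:bv}
D_1\cdot D_2\in\ZZ c_X\quad\text{for all divisors $D_1,D_2$ on $X$.}
\end{equation}
O'Grady~\cite{og} filtered $CH_0(X)$ by the subsets
\begin{equation*}
S_d(X):=\{[y_1]+\dots+[y_d]+a\,c_X \mid y_1,\dots,y_d\in X,\ a\in\ZZ\},
\end{equation*}
and related this filtration to moduli of sheaves, as follows.

The Mukai vector of a sheaf $F$ on $X$ is $v(F)=(r,\ell,s)$, where $r$ is the rank,
$\ell\in H^2(X;\ZZ)$ is the first Chern class and $s=\chi(F)-r$. The Mukai pairing is
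$\langle(r,\ell,s),(r',\ell',s')\rangle=\ell\cdot\ell'-rs'-r's$. For $v=(r,\ell,s)$ put
\begin{equation}\label{eq:numbers}
d(v):=1+\frac{\langle v,v\rangle}{2}=1+\frac{\ell\cdot\ell}{2}-rs,\qquad
c_2(v):=r+\frac{\ell\cdot\ell}{2}-s.
\end{equation}
By Riemann--Roch, $c_2(F)\in CH_0(X)$ has degree $c_2(v(F))$. Given an ample divisor
$H$, we write $\gM_v(X,H)$ for the projective moduli space of pure $H$-semistable
sheaves with Mukai vector $v$, $\gM_v(X,H)^{\rm st}$ for its stable locus, and
$\ov{\gM}_v(X,H)^{\rm st}$ for the closure of the stable locus. Since $S$-equivalent
sheaves have the same class in $K$-theory, $c_2(F)$ depends only on the point
$[F]\in\gM_v(X,H)$. Our purpose is to give a short proof of the following result.

\begin{thm}\label{thm:main}
Let $H$ be an ample divisor on $X$ and $v$ a Mukai vector such that
$\gM_v(X,H)^{\rm st}\neq\emptyset$. Then
\begin{equation}\label{eq:main}
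\{c_2(F)\mid [F]\in\ov{\gM}_v(X,H)^{\rm st}\}
=\{\gz\in S_{d(v)}(X)\mid \deg\gz=c_2(v)\}.
\end{equation}
\end{thm}

This is Conjecture~0.4 of~\cite{og}. The main theorem of that paper establishes it in
three cases: when $\ell$ is primitive and equal to the class of $H$, and $s\ge0$; when
$X$ has Picard number at least $2$, $r$ is prime to the divisibility of $\ell$ and $H$
is $v$-generic; and when $r\le2$, with $H$ $v$-generic if $r=2$. None of these
hypotheses will play a role here.

The general statement is also known. The simplest proof we are aware of has three parts.
\begin{enumerate}
\item[(a)] Voisin~\cite[Thm.~1.9]{voisin} proved that $c_2(F)\in S_{d(v(F))}(X)$ for a
simple vector bundle $F$. She produces a large family of effective cycles representing
$c_2(F)$, and applies her description of $S_d(X)$ by dimensions of orbits under rational
equivalence. That description is proved by an induction which needs a Zariski dense set
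of curves whose points have class $c_X$. These come from families of elliptic curves and
Roitman's theorem.
\item[(b)] Shen, Yin and Zhao~\cite[\S1]{syz} passed from simple bundles to arbitrary
sheaves, and even complexes. Their d\'evissage uses slope filtrations, Mukai's inequality
for $\Ext^1$, a separate argument for torsion sheaves, and the inclusion
$\ZZ\cdot S_d(X)\subset S_d(X)$, which O'Grady had deduced from the non-emptiness of
Severi varieties.
\item[(c)] O'Grady~\cite[Prop.~1.3]{og} derived the inclusion $\supset$
in~\eqref{eq:main} from the inclusion $\subset$, by comparing Mukai's symplectic form on
the moduli space with the form that Mumford attaches to a family of $0$-cycles.
\end{enumerate}
We keep Voisin's construction of effective cycles. We do not need her theorem on orbits,
nor~(b), nor~(c). In particular the only curve that enters the proof is $C$.

Here is the idea. Let $d=d(v)$. Taking syzygies twice turns a $2d$-dimensional family of
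stable sheaves, with base $B$, into a family of globally generated vector bundles with the
same $c_2$ modulo $c_X$. Their degeneracy loci are sets of $k$ points $x_1,\dots,x_k$ of
$X$, parametrized by the product of $B$ and a Grassmannian of dimension $m=k-d$. We want to
move $m$ of these points to $C$. The surface $X\setminus C$ is affine, and a point is forced
towards $C$ when the value of a regular function at that point tends to infinity. So we look
for regular functions $f_1,\dots,f_m$ such that $f_1(x_1),\dots,f_m(x_m)$ vary freely. For
the inclusion $\subset$ they must do so while the sheaf stays fixed. For the inclusion
$\supset$ they must do so while the other $d$ points stay fixed. On tangent spaces these two
requirements are dual to each other under the symplectic form of $X^k$, and one lemma of
linear algebra meets both.

Several ingredients have a history. For a single bundle, the degeneracy locus map of
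Section~\ref{sec:deg}, its injectivity and the dimension count~\eqref{eq:m} are due to
Voisin~\cite[\S3]{voisin}. She followed O'Grady's use of degeneracy curves in~\cite{og}.
Similar Grassmannian bundles occur in the work of Markman~\cite{markman} and
Yoshioka~\cite{yoshioka}, and degeneracy loci are applied to $0$-cycles on moduli spaces
in~\cite{lz,clzz}. The Lagrangian case of Lemma~\ref{lmm:linear} is a form of a classical
fact~\cite[\S41]{arnold}. Voisin used a version of that case, together with positivity of
intersection numbers, to give a second proof of her theorem on orbits when $d=0$
\cite[Lemma~2.8]{voisin}; this is the closest precedent for Section~\ref{sec:moving}. The
syzygy operation is Mukai's reflection~\cite{mukaitata}. What appears to be new is the dual
pair of transversality statements, which gives both inclusions for every $d$, and the
observation that two reflections make the d\'evissage unnecessary.

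\medskip\noindent
{\bf Notation and conventions.}
We work over $\CC$. Varieties are irreducible and quasi-projective, and sheaves are coherent.
Topological terms refer to the Zariski topology unless we say ``classical''. A \emph{family}
$\{F_b\}_{b\in B}$ is a sheaf on $B\times X$ flat over $B$. We write $\gz\equiv\gz'$ if
$\gz-\gz'\in\ZZ c_X$; congruent classes of the same degree are equal. We let $U$ be the affine
surface $X\setminus C$, and we fix a symplectic form $\sigma$ on $X$.

\section{Preliminaries}

\subsection{Moduli spaces and rational equivalence}\label{subsec:moduli}
We abbreviate $\gM:=\gM_v(X,H)$ and use the following standard facts.
\begin{enumerate}
\item[(M1)] $\gM$ is a good quotient $\pi\colon Q\to\gM$ of a quasi-projective scheme by a
group $\mathsf G=\mathrm{PGL}_n$. There is a family $\cQ$ of semistable sheaves parametrized
by $Q$ with $\pi(q)=[\cQ_q]$. Over $\gM^{\rm st}$ the map $\pi$ has sections locally in the
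\'etale topology~\cite[\S4.3]{hl}.
\item[(M2)] If $F,F'$ are stable with Mukai vector $v$, then $\Hom(F',F)$ has dimension $1$
when $F'\cong F$ and vanishes otherwise~\cite[\S1.2]{hl}.
\item[(M3)] $\gM^{\rm st}$ is smooth of pure dimension $2d(v)$~\cite{mukai}.
\end{enumerate}
We also use that, for a smooth variety $P$ and $\cZ\in CH^2(P\times X)$, the set of $p\in P$
such that $\cZ|_{\{p\}\times X}=0$ is a countable union of closed
subsets~\cite[Lemma~3.2]{voisinbook}. As $\gM$ need not carry a universal sheaf, we spell out
the version that we need.

\begin{clm}\label{clm:countable}
For every $k$ the set
\begin{equation*}
\bR_k:=\{([F],x_1,\dots,x_k)\in\gM\times X^k\mid c_2(F)\equiv[x_1]+\dots+[x_k]\}
\end{equation*}
is a countable union of closed subsets.
\end{clm}

\begin{proof}
The inverse image $\bR'\subset Q\times X^k$ of $\bR_k$ is defined by the vanishing of
$c_2(\cQ_q)-\sum_i[x_i]-(c_2(v)-k)c_X$. Applying the fact just recalled to desingularizations
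of the components of $Q\times X^k$, we write $\bR'$ as a countable union of irreducible closed
sets $R_j$. The set $\mathsf G\cdot R_j\subset\bR'$ is irreducible and constructible. A complex
variety is not a countable union of proper closed subsets, so $\mathsf G\cdot R_j$ lies in a
single $R_i$, and so does its closure. Hence $\bR'$ is the union of the invariant closed sets
$\ov{\mathsf G\cdot R_j}$. Their images under the good quotient $\pi\times\mathrm{id}$ are closed.
\end{proof}

\subsection{Reduction to vector bundles}
By Whitney's formula and~\eqref{eq:bv}, the class of $c_2$ modulo $\ZZ c_X$ is additive in short
exact sequences. It is also unchanged by tensoring with a line bundle. For vector bundles this
follows from~\eqref{eq:bv}, and for other sheaves one takes a locally free resolution.

\begin{prp}\label{prp:syzygy}
Let $\{F_b\}$ be a family of non-zero sheaves on $X$ parametrized by a variety $B$. There is a
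family $\{E_b\}$ parametrized by $B$ such that, for all $b,b'\in B$:
\begin{enumerate}
\item[(1)] $E_b$ is a globally generated vector bundle of rank at least $2$, and
$H^1(E_b)=H^2(E_b)=0$;
\item[(2)] $\Hom(E_{b'},E_b)\cong\Hom(F_{b'},F_b)$, \ $d(v(E_b))=d(v(F_b))$ \ and \
$c_2(E_b)\equiv c_2(F_b)$.
\end{enumerate}
\end{prp}

\begin{proof}
Twisting the family by $\cO_X(nH)$ does not affect the data in~(2). So we may assume that every
$F_b$ is globally generated and has no higher cohomology. Define $K_b$ by
\begin{equation}\label{eq:syzygy}
0\lra K_b\lra H^0(F_b)\otimes\cO_X\lra F_b\lra0 .
\end{equation}
By cohomology and base change the $K_b$ form a family, namely the kernel of
$\pr_B^*\pr_{B*}\cF\to\cF$, where $\cF$ is the given family.

Since $H^1(\cO_X)=0$ we have $H^0(K_b)=H^1(K_b)=0$. By Serre duality
$\Hom(F_{b'},\cO_X)=\Ext^1(F_{b'},\cO_X)=0$. Applying $\Hom(-,K_b)$ to
sequence~\eqref{eq:syzygy} for $b'$, and $\Hom(F_{b'},-)$ to the one for $b$, we find
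\begin{equation*}
\Hom(K_{b'},K_b)\cong\Ext^1(F_{b'},K_b)\cong\Hom(F_{b'},F_b).
\end{equation*}
In particular $K_b\ne0$. Let $u:=v(\cO_X)=(1,0,1)$ and $\chi:=\chi(F_b)$. Then
$v(K_b)=\chi u-v(F_b)$, with $\langle u,u\rangle=-2$ and $\langle u,v(F_b)\rangle=-\chi$. Thus
$v(K_b)$ and $v(F_b)$ have the same square. Lastly $c_2(K_b)\equiv-c_2(F_b)$.

Now perform the same operation on $\{K_b(nH)\}$, for $n\gg0$. The sign of $c_2$ is restored, so
the new kernels satisfy~(2). They are locally free, because the torsion-free sheaf $K_b$ on the
smooth surface $X$ has homological dimension at most $1$. Their rank tends to infinity with $n$.
A final twist gives~(1).
\end{proof}

\section{The degeneracy locus map in a family}\label{sec:deg}

Throughout this section $\{E_b\}$ is a family parametrized by a smooth variety $B$, with the
following properties.
\begin{enumerate}
\item[(H1)] Each $E_b$ is a globally generated vector bundle of rank $r\ge2$ with
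$H^1(E_b)=H^2(E_b)=0$.
\item[(H2)] For each $b$, the space $\Hom(E_{b'},E_b)$ has dimension at most $1$ for all $b'$, and
it vanishes for all but finitely many $b'$.
\end{enumerate}
The line bundle $L:=\det E_b$ does not depend on $b$, as $H^1(\cO_X)=0$. Write
$v(E_b)=(r,\ell,s)$, $d:=d(v(E_b))$ and $k:=\deg c_2(E_b)$. After shrinking $B$ we may trivialize
the vector bundle with fibers $H^0(E_b)$, and so identify these spaces with a fixed space $V$ of
dimension $r+s$. Put
\begin{equation*}
G:=B\times\Gr(r-1,V).
\end{equation*}
By~\eqref{eq:numbers},
\begin{equation}\label{eq:m}
m:=\dim\Gr(r-1,V)=(r-1)(s+1)=k-d.
\end{equation}

For $(b,W)\in G$ let $Z=Z(b,W)\subset X$ be the subscheme defined by the maximal minors of the
evaluation map $W\otimes\cO_X\to E_b$. When $Z$ is finite, the Hilbert--Burch
theorem~\cite[Thm.~20.15]{eisenbud} gives an exact sequence
\begin{equation}\label{eq:hb}
0\lra W\otimes\cO_X\lra E_b\lra\cI_Z\otimes L\lra0 .
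\end{equation}
Therefore
\begin{equation}\label{eq:class}
[Z(b,W)]=c_2(E_b)\quad\text{in }CH_0(X).
\end{equation}
Over the open subset of $G$ where they are finite, the schemes $Z(b,W)$ thus have constant length
$k$, and they define a morphism to the Hilbert scheme $X^{[k]}$. Let $G^0$ be the smaller open set
where $Z(b,W)$ consists of $k$ distinct points of $U$, and let
\begin{equation*}
\varphi\colon G^0\lra X^{[k]},\qquad (b,W)\mapsto Z(b,W).
\end{equation*}
The usual Bertini argument shows that $G^0\ne\emptyset$. Indeed, fix $b$. As $E_b$ is globally
generated and non-trivial, the scheme $\{(W,x)\mid x\in Z(b,W)\}$ is a locally trivial fibration
over $X$ whose fiber is a Schubert variety of codimension $2$ in $\Gr(r-1,V)$. So it is integral of
dimension $m$, and its part over $C$ has dimension $m-1$. Its general fiber over $\Gr(r-1,V)$ is
then finite, reduced and disjoint from $C$.

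Recall that $X^{[k]}$ is smooth and projective, and carries a holomorphic $2$-form $\omega$ with the
following property~\cite[\S6]{beauville}. In a classical neighborhood of a reduced subscheme, an
ordering of the points identifies $X^{[k]}$ with $X^k$ and $\omega$ with $\sum_i\pr_i^*\sigma$.

\begin{prp}\label{prp:deg}
The map $\varphi$ has finite fibers, and $\varphi^*\omega$ is the pull-back of a $2$-form on $B$.
\end{prp}

\begin{proof}
Let $Z=\varphi(b,W)$. For every $b'$ we have $\Hom(E_{b'},\cO_X)=\Ext^1(E_{b'},\cO_X)=0$, by~(H1)
and Serre duality. Hence~\eqref{eq:hb} gives
\begin{equation*}
\Hom(E_{b'},\cI_Z\otimes L)\cong\Hom(E_{b'},E_b).
\end{equation*}
If $\varphi(b',W')=Z$, then $W'\otimes\cO_X$ is the kernel of a non-zero element of the left-hand
side. By~(H2) there are finitely many possibilities for $b'$, and each of them determines $W'$.

As $G$ is smooth and $X^{[k]}$ is projective, $\varphi$ extends to the complement of a closed subset
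of $G$ of codimension at least $2$. So $\varphi^*\omega$ extends to a regular $2$-form on
$G=B\times\Gr(r-1,V)$. A Grassmannian has no non-zero regular forms of positive degree. By the
K\"unneth formula, every regular $2$-form on $G$ therefore comes from $B$.
\end{proof}

\section{Moving points to the curve $C$}\label{sec:moving}

We need two elementary lemmas. The first one selects the points that will move.

\begin{lmm}\label{lmm:linear}
Let $(A,\omega)$ be the orthogonal direct sum of symplectic vector spaces $A_1,\dots,A_k$ of
dimension $2$, and let $T\subset A$ be an isotropic subspace of dimension $m$. After renumbering the
summands, there are non-zero vectors $e_i\in A_i$, $1\le i\le m$, whose span $\Lambda$ satisfies
\begin{equation}\label{eq:dual}
T\cap\Lambda^\perp=0\qquad\text{and}\qquad T^\perp\cap\Lambda=0 .
\end{equation}
\end{lmm}

\begin{proof}
Choose vectors $e_1,\dots,e_n$ in distinct summands such that the linear forms $\omega(e_i,\cdot)$
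are independent on $T$, with $n$ as large as possible. Renumber so that $e_i\in A_i$, and let
$\Lambda$ be their span. Independence means that $T^\perp\cap\Lambda=0$.

Let $t=(t_1,\dots,t_k)\in T\cap\Lambda^\perp$. If $j>n$ and $e\in A_j$, then by maximality
$\omega(e,\cdot)|_T$ is a linear combination of the $\omega(e_i,\cdot)|_T$, so $\omega(e,t)=0$.
Hence $t_j=0$. If $i\le n$ then $\omega(e_i,t_i)=0$, so $t_i\in\CC e_i$. Thus $t\in\Lambda$. Since
also $t\in T\subset T^\perp$, we get $t=0$. It follows that $\omega$ pairs $T$ and $\Lambda$
perfectly, and $n=m$.
\end{proof}

The second lemma carries them to $C$.

\begin{lmm}\label{lmm:infinity}
Let $R$ be a projective algebraic set and $P$ a variety. Let $q\colon R\to P$ and
$\xi_1,\dots,\xi_m\colon R\to X$ be morphisms, and let $f_1,\dots,f_m$ be regular functions on $U$.
Suppose that
\begin{equation*}
(q,\,f_1\circ\xi_1,\dots,f_m\circ\xi_m)\colon\ \bigcap_{i=1}^m\xi_i^{-1}(U)\lra P\times\CC^m
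\end{equation*}
has dense image. Then $q$ maps $\bigcap_{i=1}^m\xi_i^{-1}(C)$ onto $P$.
\end{lmm}

\begin{proof}
The image is constructible, so it contains a dense open set and is dense in the classical topology.
Given $z\in P$, we can therefore find a sequence $\rho_n$ in the source with $q(\rho_n)\to z$ and
$|f_i(\xi_i(\rho_n))|\to\infty$ for every $i$. By compactness a subsequence converges to some
$\rho\in R$. Then $q(\rho)=z$, and $\xi_i(\rho)\notin U$ because $f_i$ is continuous on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d:=d(v)$ and let $M$ be any irreducible component of $\ov{\gM}_v(X,H)^{\rm st}$. By~(M1)
and~(M3) there is a family $\{F_b\}$ of stable sheaves, parametrized by a smooth variety $B$ of
dimension $2d$, such that $b\mapsto[F_b]$ is an \'etale map $B\to M\cap\gM^{\rm st}$. Let $\{E_b\}$ be
the family given by Proposition~\ref{prp:syzygy}. It satisfies~(H1), it satisfies~(H2) by~(M2), and
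$d(v(E_b))=d$. We adopt the notation of Section~\ref{sec:deg} for this family. Thus $k=m+d$ and
$\dim G=2d+m$.

Since $\varphi$ has finite fibers, its differential is injective at a general point $p\in G^0$. On a
small connected classical neighborhood $N\subset G^0$ of $p$, the points of $Z(b,W)$ are given by
holomorphic maps $x_1,\dots,x_k\colon N\to U$. Let $\beta\colon N\to M$ be the map
$(b,W)\mapsto[F_b]$. By~\eqref{eq:class} and the congruence $c_2(F_b)\equiv c_2(E_b)$, the map
$(\beta,x_1,\dots,x_k)$ takes values in $\bR_k$. A connected complex manifold is not a countable union
of proper closed analytic subsets. So by Claim~\ref{clm:countable} there is a closed subset
$R\subset M\times X^k$ such that
\begin{equation}\label{eq:R}
(\beta,x_1,\dots,x_k)(N)\subset R\subset\bR_k .
\end{equation}

We use the differential of $\varphi$ to view $T_pG$ as a subspace of the symplectic space
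$A:=\bigoplus_i T_{x_i(p)}X$. Let $T\subset T_pG$ be the tangent space to the Grassmannian through $p$.
It has dimension $m$ and is the kernel of the differential of $\beta$. Because $\varphi^*\omega$ comes
from $B$,
\begin{equation*}
T\subset T_pG\subset T^\perp .
\end{equation*}
Renumber the $x_i$ and choose $e_1,\dots,e_m$ and $\Lambda$ as in Lemma~\ref{lmm:linear}. Since $U$ is
affine, for $i\le m$ there is a regular function $f_i$ on $U$ whose differential at $x_i(p)$ is
$\sigma(e_i,\cdot)$. Put $f:=(f_1\circ x_1,\dots,f_m\circ x_m)$ and $y:=(x_{m+1},\dots,x_k)$, and
consider
\begin{equation*}
(\beta,f)\colon N\lra M\times\CC^m,\qquad\qquad (y,f)\colon N\lra X^d\times\CC^m .
\end{equation*}
At $p$, the differential of the first map has kernel $T\cap\Lambda^\perp$. The differential of the second
has kernel $T_pG\cap\Lambda\subset T^\perp\cap\Lambda$. Both kernels vanish by~\eqref{eq:dual}. The two
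targets are irreducible of dimension $2d+m=\dim N$, and smooth at the images of $p$. Hence the image of
each map contains a non-empty classical open set, and is Zariski dense.

By~\eqref{eq:R} we may now apply Lemma~\ref{lmm:infinity} to $R$ twice. In both cases $\xi_1,\dots,\xi_m$
are the projections to the first $m$ copies of $X$. We take for $q$ first the projection to $M$, and then
the projection to the product $X^d$ of the last $d$ copies. We conclude that
\begin{equation*}
R_\infty:=R\cap(M\times C^m\times X^d)
\end{equation*}
maps onto $M$ and onto $X^d$. Points of $C$ have class $c_X$, and $R\subset\bR_k$. So if a point of
$R_\infty$ lies over $[F]\in M$ and $(y_1,\dots,y_d)\in X^d$, then
\begin{equation*}
c_2(F)=[y_1]+\dots+[y_d]+(c_2(v)-d)\,c_X .
\end{equation*}
Surjectivity onto $M$, for every component $M$, gives the inclusion $\subset$ in~\eqref{eq:main}.
Surjectivity onto $X^d$ gives the inclusion $\supset$.
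\end{proof}

\section{Further remarks}

\noindent
{\bf Simple sheaves.}
O'Grady asked in the last section of~\cite{og} whether $c_2(F)\in S_{d(v(F))}(X)$ for every simple sheaf
$F$. The answer is yes, by~\cite[Thm.~0.1]{syz}. It also follows from the argument above, with $B$ and $M$
replaced by a point and $\bR_k$ by the set of $(x_1,\dots,x_k)$ with $\sum_i[x_i]\equiv c_2(F)$. Indeed
(H2) then says only that $F$ is simple. The map $f\colon N\to\CC^m$ is a local isomorphism at $p$, since
$T\cap\Lambda^\perp=0$. Lemma~\ref{lmm:infinity}, with $P$ a point, shows that $R_\infty$ is not empty.

\medskip\noindent
{\bf Orbits under rational equivalence.}
The two lemmas of Section~\ref{sec:moving} also give the result that we bypassed,
namely~\cite[Thm.~2.1]{voisin}: if $Y\subset X^k$ is a closed subvariety of dimension $m$ on which the class
$\sum_i[x_i]$ is constant, then this class lies in $S_{k-m}(X)$. If one of the projections maps $Y$ into
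$C$, we forget that factor; this lowers $k$ by one and $m$ by at most one. So we may assume that $Y$ meets
$U^k$. By Mumford's theorem~\cite{mumford}, the tangent space to $Y$ at a general point is isotropic. As
above, Lemma~\ref{lmm:linear} yields functions $f_i$ such that, after renumbering,
$(f_1(x_1),\dots,f_m(x_m))$ maps $Y\cap U^k$ dominantly to $\CC^m$. By Lemma~\ref{lmm:infinity}, $Y$ meets
$C^m\times X^{k-m}$.

\end{document}
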